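# Second Sound in a Cigar-Shaped Bose Gas: Closed-Form Spectrum, Edge Damping, and the Sign of the Dipole Shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axial modes of a partly condensed Bose gas are derived from two-fluid hydrodynamics. In a dilute limit the second-sound spectrum is found in closed form. It consists of finitely many discrete modes and a continuum. Heat conduction at the tips of the condensate damps the discrete modes at a rate proportional to a fractional power of the thermal diffusivity. The antisymmetric dipole mode is shown to lie below the trap frequency at every ratio of temperature to chemical potential. This is the sign seen in experiments, and it is opposite to the earlier two-fluid prediction.

---

A trapped Bose gas allows the superfluid and normal components of a quantum fluid to be followed separately. Stamper-Kurn *et al.* [1] found that a thermal cloud lowers the frequency of the axial quadrupole mode of a condensate and damps it. They also observed the two components oscillating against each other at 0.957(5) times the axial trap frequency $\omega_z$. Meppelink *et al.* [2] found this dipole mode below $\omega_z$ under all conditions studied, by 6% in their most collisional clouds. Two-fluid theories of trapped Bose gases have relied on numerical solutions or trial functions [3–7], with damping treated to first order in the transport coefficients [7]. The calculation of Ref. [4] placed the dipole mode slightly *above* $\omega_z$, and its authors noted the conflict with experiment.

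Which hydrodynamic equations apply depends on the collision time $\tau$ and the radial trap frequency $\omega_\perp$. When $\omega\tau\ll1$ and $\omega\ll\omega_\perp^2\tau$, the temperature, chemical potential and normal velocity fluctuate uniformly across the radius. Landau's equations then become one-dimensional, as shown by Bertaina, Pitaevskii and Stringari [8]. Their discrete modes have been studied variationally for the unitary Fermi gas [9]. For Bose gases, work on elongated traps has addressed sound velocities and pulses [10], and the usual analytic estimate equates second sound with Bogoliubov sound in the condensate [11].

In this Letter, we obtain three results for this regime. First, we solve for the whole second-sound spectrum in a dilute limit, to all orders in the thermal coupling. Second, we find the leading damping of each mode by matched asymptotic expansion, and show that it is not linear in the thermal conductivity. Finally, we prove that the dipole shift is negative, using only leading-order quasiparticle thermodynamics. The work is theoretical and concerns the collision-dominated side of the crossover probed in Refs. [1,2].

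We set $k_B=1$ and measure $\mu$ from its value at the transition. On the axis, $\mu(z)=\mu_0-m\omega_z^2z^2/2$, and the condensate ends at $z=\pm R$, where $\mu=0$. Let $\rho,\sigma,\rho_s,\rho_n$ be the bulk number, entropy, superfluid and normal densities on the axis. In a harmonic trap, radial integration equals $(2\pi/m\omega_\perp^2)\int_{-\infty}^{\mu}d\mu'$. Dropping the prefactor, we call the integrated densities $n,s,n_s,n_n$. Then

$$\partial_\mu n=\rho,\qquad \partial_Tn=\partial_\mu s=\sigma,\qquad \partial_Ts=C\equiv\int_{-\infty}^{\mu}\partial_T\sigma\,d\mu' .$$

With $F=m\omega_z^2z$ and a prime for $d/dz$, we have $n'=-F\rho$, $s'=-F\sigma$ and $n_s'=-F\rho_s$. We also define

$$\chi=\rho-\frac{\sigma^2}{C},\qquad \beta=n-\frac{\sigma s}{C},\qquad B=\frac{s^2}{C}+\frac{\beta^2}{\chi}.$$

Thermodynamic stability makes $C$ and $\chi$ positive.

The squared mode frequencies are the stationary values of $U/M$ [5,9], where

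$$U=\int dz\left[\frac{\delta s^2}{C}+\frac{(\delta n-\sigma\,\delta s/C)^2}{\chi}\right],\qquad M=m\int dz\,(n_su_s^2+n_nu_n^2).\tag{1}$$

The displacements $u_s,u_n$ produce $\delta n=-(n_su_s+n_nu_n)'$ and $\delta s=-(su_n)'$.

Put $u=u_n$ and $q=n_s(u_s-u_n)$, so that $q=0$ for $|z|\ge R$. Then

$$\delta s=-su'+F\sigma u,\qquad \delta n-\sigma\,\delta s/C=-q'-\beta u'+F\chi u .$$

The terms in $U$ that contain $F$ add up to $-F(nu^2)'-2Fuq'$. Integrating them by parts gives the exact identities

$$M=m\int dz\left[nu^2+2qu+\frac{q^2}{n_s}\right],\tag{2}$$

$$U-\omega_z^2M=\int dz\left[Bu'^2+\frac{q'^2}{\chi}+\frac{2\beta u'q'}{\chi}+2Fqu'-\frac{m\omega_z^2q^2}{n_s}\right].\tag{3}$$

The center-of-mass mode, $u=\text{const}$ and $q=0$, has $\omega=\omega_z$ as required.

We next separate first from second sound. Let $g=4\pi\hbar^2a/m$, let $\lambda$ be the thermal de Broglie wavelength, and define

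$$\kappa=\frac{1}{\lambda^{3}}\left[\zeta(\tfrac32)-\frac57\,\frac{\zeta(\frac52)^2}{\zeta(\frac72)}\right]=\frac{1.47}{\lambda^3},\qquad \alpha=\frac{g\kappa}{\mu_0}=2.94\,\frac a\lambda\,\frac T{\mu_0}.\tag{4}$$

By the *dilute limit* we mean $a/\lambda\to0$ at fixed $\alpha$, so that $\mu_0/T\to0$. We use two properties of the equation of state in this limit [12].

(i) Uniformly on the condensate,

$$\frac{\lambda^3n}{T}\to\zeta(\tfrac52),\qquad \frac{\lambda^3s}{T}\to\tfrac72\zeta(\tfrac72),\qquad \lambda^3\sigma\to\tfrac52\zeta(\tfrac52),$$

$$\lambda^3C\to\tfrac{35}4\zeta(\tfrac72),\qquad \lambda^3\Big(\rho-\frac{\mu}{g}\Big)\to\zeta(\tfrac32),\qquad \frac{n_s}{n}\to0 .$$

(ii) The ratio of $n_s$ to $\mu^2/2g$ tends to 1 uniformly away from the tips, and is at least $1-o(1)$ everywhere on the condensate.

Property (i) gives $\beta/n\to0$ and $\chi\to\kappa+\mu/g$. Thus $\kappa$ is the compressibility that the thermal cloud adds by exchanging atoms with the condensate.

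The couplings between $u$ and $q$ in Eqs. (2) and (3) are controlled by three maxima over the condensate:

$$\theta_1^2=\max\frac{\beta^2}{\chi B},\qquad \theta_2^2=\max\frac{F^2n_s}{m\omega_z^2B},\qquad \theta_3^2=\max\frac{n_s}{n}.$$

Apply $2|XY|\le X^2+Y^2$ to each cross term. Both $M$ and $U+\omega_z^2M$ then lie within factors $1\pm\theta$ of their values without cross terms, where $\theta=\theta_1+\theta_2+2\theta_3$. By the min–max principle, each $\omega^2+\omega_z^2$ lies within factors $[(1+\theta)/(1-\theta)]^{\pm1}$ of its uncoupled counterpart. Property (i) gives $\theta\to0$, so the two problems decouple.

The problem for $u$ is first sound, $-(Bu')'=m(\omega^2-\omega_z^2)nu$. For an ideal thermal cloud, $B$ is $7/5$ of the integrated pressure, so $B'=-\frac75Fn$. Then $u=z$ gives the known frequency $\sqrt{12/5}\,\omega_z$ [13].

The problem for $q$ is second sound, $\omega^2=\int(q'^2/\chi)\,dz\big/\,m\!\int(q^2/n_s)\,dz$. With $x=z/R$ and $\Omega=\omega/\omega_z$, its dilute limit is

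$$4\Omega^2=\int_{-1}^1\frac{q_x^2\,dx}{1-x^2+\alpha}\bigg/\int_{-1}^1\frac{q^2\,dx}{(1-x^2)^2},\qquad q(\pm1)=0.\tag{5}$$

Every min–max value converges to that of Eq. (5). For the lower bound, (i) and (ii) show that the true quotient is at least $1-o(1)$ times Eq. (5) for all $q$. For the upper bound, use trial functions that vanish near the tips. The quotients converge on these functions, which are dense, and the denominator of Eq. (5) is continuous by Hardy's inequality.

Equation (5) can be solved exactly. The function $\phi=q_x/(1-x^2+\alpha)$, which is proportional to $\delta\mu$, obeys

$$\big[(1-x^2)^2\phi_x\big]_x+4\Omega^2(1-x^2+\alpha)\,\phi=0.\tag{6}$$

Substituting $x=\tanh\xi$ and $\phi=\psi\cosh\xi$ gives

$$\psi_{\xi\xi}+\big[(4\Omega^2+2)\,\mathrm{sech}^2\xi-p^2\big]\psi=0,\qquad p^2=1-4\alpha\Omega^2.\tag{7}$$

The numerator of Eq. (5) equals $\int(\mathrm{sech}^2\xi+\alpha)\psi^2d\xi$, so a discrete mode is a square-integrable solution of Eq. (7).

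This is the Pöschl–Teller equation [14]. Such a solution exists exactly when $p>0$ and $4\Omega^2+2=(j+p)(j+p+1)$ for an integer $j\ge0$. It is $\psi=\mathrm{sech}^p\xi\;G_j(\tanh\xi)$, where $G_j$ is the Gegenbauer polynomial of index $p+\frac12$, normalized to $G_j(1)=1$. The solution $j=0$ is a static change of atom number and violates $q(\pm1)=0$.

Eliminating $\Omega$ leaves $1-p^2=\alpha(j+p-1)(j+p+2)$. For $j\ge1$ and $p\ge0$, the left side decreases with $p$ and the right side increases. There is therefore one positive root if

$$\alpha\,(j-1)(j+2)<1,\tag{8}$$

and none otherwise. The discrete spectrum is

$$\boxed{\;\Omega_j^2=\frac{(j+p_j-1)(j+p_j+2)}{4},\qquad p_j=\frac{\sqrt{9\alpha^2-4\alpha(j^2+j-3)+4}-(2j+1)\alpha}{2(1+\alpha)}\;}\tag{9}$$

with $0<p_j<1$. For $p^2<0$, the solutions of Eq. (7) oscillate indefinitely. The spectrum is thus continuous above $\Omega_*=1/(2\sqrt\alpha)$, and every mode that violates Eq. (8) converges to $\Omega_*$ in the dilute limit.

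As $\alpha\to0$, Eq. (9) becomes the zero-temperature spectrum $\Omega_j^2=j(j+3)/4$ [15]. Each level falls below this value for $\alpha>0$. For the quadrupole mode, $j=2$, the discriminant is a perfect square, and

$$\Omega_2^2=\frac{5(2-3\alpha)}{4(1+\alpha)^2},\qquad p_2=\frac{1-4\alpha}{1+\alpha},\qquad \alpha<\tfrac14.\tag{10}$$

This mode softens from $1.58\,\omega_z$ to $\omega_z$, and then disappears into the continuum. For $\alpha\ge1/4$, the dipole mode $j=1$ is the only discrete second-sound mode.

The continuum originates at the tips. The local speed of second sound is given by $c^2=n_s/m\chi=\mu^2/[2m(\mu+g\kappa)]$. It vanishes linearly with distance from a tip, so an outgoing wave never returns. At finite $a/\lambda$, critical fluctuations enhance $n_s$ there and resolve the continuum into closely spaced levels.

We now turn to damping. Let $K$ be the radially integrated thermal conductivity, which we treat as constant on the scale $R$, and define

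$$D=\frac{n^2K}{s^2T\kappa},\qquad d=\frac{D}{\omega_zR^2}.$$

Here $D$ is the thermal diffusivity of the normal gas at the tips. We assume that all collisional relaxation times are of one order $\tau$. Then $d\sim\omega_z\tau\,T/\mu_0$, whereas viscous corrections are of order $\omega_z\tau$ and vanish in the dilute limit at fixed $d$.

Away from a first-sound resonance, the much stiffer thermal cloud keeps the pressure constant, so $n\,\delta\mu+s\,\delta T=0$. Since $\beta\to0$, this gives $\delta s=0$ and $\delta n=\chi\,\delta\mu$ at leading order. The entropy equation becomes $sv_n=K\,\delta T'/T$, or $nv_n=-\kappa D\,\delta\mu'$. For time dependence $e^{-i\omega t}$, the superfluid equation gives $q=n_s\,\delta\mu'/m\omega^2$. Inserting these currents into the continuity equation yields, on the whole axis,

$$\Big\{\big[(1-x^2)_+^2-4i\alpha\Omega d\big]\phi_x\Big\}_x+4\Omega^2\big[(1-x^2)_++\alpha\big]\phi=0,\tag{11}$$

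where $(\cdot)_+$ is the positive part.

First-order perturbation theory would give a damping rate proportional to $d\int\phi_x^2\,dx$. This integral diverges for every mode, because $\phi\sim(1-x)^{(p-1)/2}$. For small $d$ we must instead resolve a layer at each tip. Set

$$\ell=e^{-i\pi/4}\sqrt{\alpha\Omega d},\qquad X=\frac{1-x}{\ell},\qquad b=\sqrt\alpha\,\Omega=\tfrac12\sqrt{1-p^2}.$$

Outside the condensate, the decaying solution is $\phi=e^{-ibX}$. Just inside, Eq. (11) reduces to $[(1+X^2)\phi_X]_X+b^2\phi=0$. The solution that joins smoothly at $X=0$ is

$$\phi={}_2F_1\!\Big(\tfrac{1-p}4,\tfrac{1+p}4;\tfrac12;-X^2\Big)-ibX\;{}_2F_1\!\Big(\tfrac{3-p}4,\tfrac{3+p}4;\tfrac32;-X^2\Big).$$

At large $X$, the connection formula for ${}_2F_1$ [16] gives

$$\phi\simeq\sqrt\pi\Big[\Gamma(\tfrac p2)A(p)\,X^{(p-1)/2}+\Gamma(-\tfrac p2)A(-p)\,X^{-(p+1)/2}\Big],$$

$$A(p)=\Gamma\big(\tfrac{1+p}4\big)^{-2}-\tfrac{ib}{2}\,\Gamma\big(\tfrac{3+p}4\big)^{-2}.$$

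Since $1-x\simeq2e^{-2\xi}$, the solution of Eq. (7) must match onto

$$\psi\simeq2^p\big(e^{-p\xi}+r\,e^{p\xi}\big),\qquad r=\Big(\frac{\ell}{2}\Big)^p\,\frac{\Gamma(-p/2)A(-p)}{\Gamma(p/2)A(p)}.$$

Let $\psi_0$ be the undamped mode. By Eq. (7), the Wronskian $\psi_0\psi_\xi-\psi\,\psi_{0,\xi}$ has derivative $-4\,\delta(\Omega^2)(\mathrm{sech}^2\xi+\alpha)\psi\psi_0$. Its values at the two ends are $\pm2p\,4^p\,r$. Integrating, we find to leading order as $d\to0$

$$\boxed{\;\delta(\Omega_j^2)=\frac{p\,(2\ell)^p}{I_j}\,\frac{\Gamma(1-p/2)\,A(-p)}{\Gamma(1+p/2)\,A(p)},\qquad p=p_j\;}\tag{12}$$

where

$$I_j=\int(\mathrm{sech}^2\xi+\alpha)\psi_0^2\,d\xi=\frac{2^{2p+1}j!\,\Gamma(p+1)^2}{\Gamma(j+2p+1)}\left[\frac1{2j+2p+1}+\frac{\alpha}{2p}\right].$$

The ratio $\Gamma(v)/\Gamma(v+\frac12)$ decreases with $v$, so the phase of $A(-p)/A(p)$ lies between $-\pi/2$ and $0$. The phase of $\ell^p$ is $-\pi p/4$. Equation (12) therefore has a negative imaginary part, and the damping rate scales as

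$$\gamma_j\propto D^{\,p_j/2},\qquad 0<p_j/2<\tfrac12.\tag{13}$$

As a check, for $\alpha\to0$ Eq. (12) reduces to $\delta(\Omega^2)/\Omega^2=-2\alpha\sqrt{id/\Omega}\,/I_j$. This is the shift expected from adding a thermal skin of complex depth $\sqrt{id/\Omega}$ at each tip.

Ref. [1] anticipated that the damping would fall again as the gas becomes hydrodynamic. Equation (13) confirms this but shows that the fall is slow. For the quadrupole mode, the exponent $(1-4\alpha)/[2(1+\alpha)]$ vanishes as $\alpha\to1/4$. At finite $a/\lambda$, this law requires the layer width $|\ell|R$ to exceed that of the critical region. Edge-dominated damping and continuous spectra have arisen before in other regimes [17].

We finally consider the antisymmetric dipole mode, without taking the dilute limit. Let $N$, $N_s$ and $N_n$ be the axial integrals of $n$, $n_s$ and $n_n$. We use the rigid counterflow of Refs. [3,5], namely $q=n_s$ and $u=-N_s/N$. It carries no net momentum and is therefore orthogonal to the center-of-mass mode.

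Equation (2) gives $M=mN_sN_n/N$. Integration by parts gives $m\omega_z^2N_s=\int F^2\rho_s\,dz$, so Eq. (3) becomes

$$U-\omega_z^2M=-\int dz\,F^2\rho_s\,\frac{\Delta}{\chi},\qquad \Delta\equiv\chi-\rho_s=\rho_n-\frac{\sigma^2}{C}.$$

By the Rayleigh–Ritz principle, the lowest antisymmetric dipole frequency obeys

$$\boxed{\;\frac{\omega^2}{\omega_z^2}\le1-\frac N{N_n}\Big\langle\frac{\Delta}{\rho_s+\Delta}\Big\rangle\;}\tag{14}$$

where the average is taken over the condensate with weight $z^2\rho_s$. This holds for any equation of state.

It remains to prove that $\Delta>0$. At leading order in the interaction, the normal fluid is a gas of free quasiparticles. With momentum $k$ and $\epsilon=k^2/2m$, their energy is $E=\sqrt{\epsilon(\epsilon+2\mu)}$ for $\mu>0$ and $E=\epsilon-\mu$ for $\mu<0$. Let $v=dE/dk$, let $f(E)$ be the Bose function, and write $[Y]=\int Y\,(-df/dE)\,d^3k/(2\pi\hbar)^3$. The standard expressions are

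$$\rho_n=\Big[\frac{k^2}{3m}\Big],\qquad \sigma=\Big[\frac{kvE}{3T}\Big],\qquad \partial_T\sigma=\Big[\frac{E^2}{T^2}\Big].$$

The Cauchy–Schwarz inequality gives

$$\sigma^2\le\rho_nJ,\qquad J(\mu)\equiv\Big[\frac{mv^2E^2}{3T^2}\Big].$$

Written as an integral over $E$, $J$ depends on $\mu>0$ only through the factor

$$k^2v=\frac{[2m(W-\mu)]^{3/2}\,W}{mE},\qquad W=\sqrt{E^2+\mu^2}.$$

At fixed $E$, its logarithmic derivative with respect to $\mu$ is $\mu/W^2-3/(2W)$, which is negative. Hence $J$ decreases with $\mu$. On the other hand, $C$ increases with $\mu$, because $\partial_\mu C=\partial_T\sigma>0$. At $\mu=0$ the two are equal, both being $\frac{35}4\zeta(\frac72)/\lambda^3$. Therefore $J<C$ for all $\mu>0$, and

$$\Delta\ge\rho_n\,(1-J/C)>0.\tag{15}$$

The ratio $\Delta/\rho_n$ is continuous. It tends to 0.56 as $\mu/T\to0$, and to 1 as $\mu/T\to\infty$, where $J\to0$. It is thus bounded away from zero, and small interaction corrections cannot change its sign. Equations (14) and (15) place the antisymmetric mode strictly below $\omega_z$ at every $\mu_0/T$.

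The opposite sign found in Ref. [4] came from the dip of the normal density inside the condensate. The radially integrated normal density has no such dip, since $\partial_\mu n_n=\rho_n>0$. In the dilute limit, the right side of Eq. (14) is $1-\frac52\alpha$ to first order in $\alpha$. Equation (9) gives the same value, so the bound is sharp at that order.

For the cloud of Ref. [1], with $T=1\,\mu$K and $\mu_0\simeq200$ nK, the average in Eq. (14) is about 0.10 [18]. Even with $N/N_n$ replaced by 1, this gives $\omega\lesssim0.95\,\omega_z$, close to the measured $0.957(5)\,\omega_z$. The comparison is only indicative, because that condensate was a few mean free paths long. Equations (9) and (12) should not be applied quantitatively to it, since $d$ was not small and corrections of order $\sqrt{\mu_0/T}$ are large there. We have not treated the crossover to collisionless zeroth sound, and we do not claim to account for the damping rates measured in that crossover.

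In conclusion, two-fluid hydrodynamics in an elongated trap lowers the antisymmetric dipole frequency of a weakly interacting Bose gas at every $\mu_0/T$, as observed. In the dilute limit, the single parameter $\alpha$ fixes the frequencies, the number and the damping exponents of all discrete second-sound modes. Two predictions could be tested in longer clouds with smaller $\mu_0/T$: the loss of the quadrupole mode at $\alpha=1/4$, and the fractional power in Eq. (13).

---

[1] D. M. Stamper-Kurn, H.-J. Miesner, S. Inouye, M. R. Andrews, and W. Ketterle, cond-mat/9801262; Phys. Rev. Lett. **81**, 500 (1998). Numbers are quoted from the January 1998 preprint.

[2] R. Meppelink, S. B. Koller, J. M. Vogels, H. T. C. Stoof, and P. van der Straten, arXiv:0909.0886.

[3] E. Zaremba, A. Griffin, and T. Nikuni, Phys. Rev. A **57**, 4695 (1998).

[4] E. Zaremba, T. Nikuni, and A. Griffin, J. Low Temp. Phys. **116**, 277 (1999).

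[5] E. Taylor and A. Griffin, Phys. Rev. A **72**, 053630 (2005).

[6] V. B. Shenoy and T.-L. Ho, cond-mat/9710274.

[7] T. Nikuni and A. Griffin, cond-mat/0309269.

[8] G. Bertaina, L. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **105**, 150402 (2010).

[9] Y.-H. Hou, L. P. Pitaevskii, and S. Stringari, arXiv:1301.4419. Equation (1) is their Eq. (48) in different thermodynamic variables.

[10] E. Arahata and T. Nikuni, arXiv:1211.1463; J. Armaitis, H. T. C. Stoof, and R. A. Duine, arXiv:1502.03138.

[11] L. Pitaevskii and S. Stringari, arXiv:1510.01306.

[12] Properties (i) and (ii) are inputs, taken from the standard theory of the weakly interacting gas. The leading fluctuation correction to $\rho_s=\mu/g$ is positive [18], and the critical law $\rho_s\propto\mu^{2/3}$ also exceeds $\mu/g$. See N. Prokof'ev, O. Ruebenacker, and B. Svistunov, Phys. Rev. A **69**, 053625 (2004).

[13] A. Griffin, W.-C. Wu, and S. Stringari, Phys. Rev. Lett. **78**, 1838 (1997).

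[14] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, §23.

[15] M. Fliesser, A. Csordás, P. Szépfalusy, and R. Graham, Phys. Rev. A **56**, R2533 (1997); S. Stringari, Phys. Rev. A **58**, 2385 (1998).

[16] *NIST Digital Library of Mathematical Functions*, §15.8.

[17] The condensate boundary controls the collisionless damping of quasiclassical excitations: P. O. Fedichev, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. **80**, 2269 (1998). Ref. [8] found a continuum for a normal gas at $\omega\gg\omega_\perp^2\tau$, caused by radial energy leakage.

[18] With $y=\mu/T$ and densities in units of $\lambda^{-3}$, the high-temperature expansions of Bogoliubov theory are

$$\rho_n\simeq2.612-3.342\,y^{1/2}+1.460\,y,\qquad \sigma\simeq3.354-3.919\,y+3.342\,y^{3/2},$$

$$C\simeq9.859+5.031\,y,\qquad \rho_s\simeq\frac{\lambda}{2a}\,y+8.355\,y^{1/2}-5.841\,y .$$

Here $2a/\lambda=0.015$ and $y=0.2(1-x^2)$. Then $\Delta$ rises from 0.65 at the center to 0.93 at $y=0.05$. A rough quadrature by hand gives $3\int_0^1x^2\rho_s\Delta/(\rho_s+\Delta)\,dx\simeq0.7$ and $3\int_0^1x^2\rho_s\,dx\simeq7.0$.
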